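\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=25mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\KK}{\mathbf{k}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\AF}{\mathbb{A}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\DD}{\mathfrak{D}}
\newcommand{\EE}{\mathfrak{E}}
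\newcommand{\fv}{\mathfrak{v}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\bL}{\bar{L}}
\newcommand{\SL}{\mathrm{SL}_2}
\newcommand{\PGL}{\mathrm{PGL}_2}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\fract}{Frac}
\DeclareMathOperator{\divi}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\conv}{Conv}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title[$\SL$-actions in arbitrary complexity]{Polyhedral divisors and
$\mathbf{SL_2}$-actions\\ in arbitrary complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\thanks{{\it 2020 Mathematics Subject Classification}: 14L30, 14R20, 13N15, 14M25.\\
\mbox{\hspace{11pt}}{\it Key words}: $\SL$-actions, torus actions, polyhedral
divisors, invariant valuations, Platonic triples.}

\begin{abstract}
Arzhantsev and Liendo classified the $\SL$-actions of horizontal type
normalized by the torus on a normal affine $\TT$-variety of complexity one. We
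remove the restriction on the complexity. Apart from the actions that are of
fiber type for a bigger torus, there are three families. Two of them extend
those known in complexity one, and the third is governed by conics with Platonic
multiplicities. We characterize the polyhedral divisors carrying such an action
by their rays and vertices, and also by a closed formula. We obtain a similar
classification for complete $\TT$-varieties.
\end{abstract}

\maketitle

\section*{Introduction}

We work over an algebraically closed field $\KK$ of characteristic zero. Let
$\TT$ be a torus with character lattice $M$, and let $N$ be the dual lattice. By
a \emph{$\TT$-variety} we mean a normal variety $X$ on which $\TT$ acts
effectively. Its \emph{complexity} is $\dim X-\dim\TT$. Altmann and Hausen
\cite{AH06} showed that every affine $\TT$-variety has the form $X[Y,\DD]$,
where $\DD$ is a divisor with polyhedral coefficients on a variety $Y$ whose
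dimension is the complexity.

An $\SL$-action on $X$ is \emph{compatible} if $\TT$ normalizes it without
centralizing it. It is of \emph{fiber type} if it fixes the field
$\KK(X)^\TT=\KK(Y)$ pointwise, and of \emph{horizontal type} otherwise.
Arzhantsev and Liendo classified the actions of fiber type in any complexity
\cite[Theorem~2.12]{AL12} and those of horizontal type in complexity one
\cite[Theorem~2.18]{AL12}. In the second case, unless the action is compatible
with a bigger torus, $Y$ is $\AF^1$ or $\PP^1$ and $\DD$ belongs to one of two
families. The proof rests on the description of homogeneous locally nilpotent
derivations in complexity one \cite{Lie10}. The restriction on the complexity is
a strong one. It forces $X$ to be spherical under the group $G$ generated by
$\SL$ and $\TT$, whereas every non-trivial $\SL$-action is compatible with its
own maximal torus. The last example of \cite{AL12} points out that the space of
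binary cubics is already out of reach.

Langlois and Perepechko \cite{LP14} translated the classification in complexity
one into colored cones. Automorphism groups of complete rational
$\TT$-varieties of complexity one are described in \cite{AHHL14}, and
$\SL$-threefolds with two-dimensional orbits are studied in \cite{Arz97,Keb00}.
The theory of Luna and Vust \cite{LV83} has been made explicit by Timashev
\cite{Tim97} for reductive group actions of complexity one, and by Langlois
\cite{Lan20} for actions with spherical orbits. These two works describe
$G$-varieties by colored data, and do not aim at recognizing them among the
varieties $X[Y,\DD]$.

Our main result, Theorem~\ref{th:main}, classifies the compatible actions of
horizontal type in arbitrary complexity. As in \cite{AL12}, the special (that
is, horospherical) actions reduce to actions of fiber type. We show that every
other action is given by explicit vector fields depending on a \emph{standard
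datum} of one of three types over the field $L=\KK(X)^G$. Types I and II depend
on a function $\varphi\in L^*$ and on lattice vectors, and for $L=\KK$ they give
the two families of \cite{AL12}. Type III first appears in complexity two. It
depends on a conic over $L$, possibly without rational points, on a vector field
on this conic, and on a divisor with Platonic multiplicities. We give a necessary
and sufficient condition on the rays and vertices of $\DD$ for these vector
fields to define an action on $X[Y,\DD]$. We also find all the solutions of this
condition. Up to an explicit translation, they are the polyhedral divisors
$$\DD=\pi^*\EE\cap\bigl(s(\pi'^*\EE)+\divi\psi\bigr).$$
Here $s$ is the reflection in the Weyl group, the maps $\pi,\pi'$ and the
functions $\psi$ are read off from the datum, and $\EE$ is a polyhedral divisor
on a variety of dimension $\dim Y-1$, subject to linear inequalities.

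The proof does not use a classification of additive group actions. The division
of divisors into invariant ones and those meeting the general orbit is the basic
idea of \cite{LV83}. The closed formula comes from a finiteness statement valid
for all connected reductive groups (Proposition~\ref{pr:finite}), which we derive
from Popov's contraction \cite{Pop86}. In type III we use Klein's coverings of
the line and their Schwarzian derivative \cite{Kle84}. Our way of writing an
$\mathfrak{sl}_2$-triple is modelled on Zagier's canonical Rankin--Cohen
algebras \cite{Zag94}.

Section~\ref{sec:pre} contains preliminaries. The actions are classified
birationally in Section~\ref{sec:bir} and biregularly in Section~\ref{sec:main}.
In Section~\ref{sec:app} we recover the case of complexity one, give a
combinatorial list in complexity two, and treat complete $\TT$-varieties.

\section{Preliminaries}\label{sec:pre}

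In this section we restate the description of $\TT$-varieties in terms of
valuations and prove some general lemmas. All valuations are discrete,
$\QQ$-valued and trivial on $\KK$. The trivial valuation is denoted by $0$, and
the ring of a valuation $\nu$ by $\OO_\nu$. For $m\in M_\QQ$ and $v\in N_\QQ$ we
write $v(m)=\langle m,v\rangle$.

\subsection{Polyhedral divisors and valuations}

Let $K$ be a finitely generated field over $\KK$, let
$K[M]=\bigoplus_{m\in M}K\chi^m$, and let $K(M)=\fract K[M]$. The
$\TT$-invariant valuations of $K(M)$ are those of the form
$$[\xi,v]\Bigl(\sum f_m\chi^m\Bigr)=\min_m\bigl(\xi(f_m)+v(m)\bigr),$$
where $\xi$ is a valuation of $K$ and $v\in N_\QQ$.

Let $Y$ be a normal model of $K$ that is projective over an affine variety, and
let $\DD=\sum_Z\Delta_Z\cdot Z$ be a divisor on $Y$ whose coefficients are
polyhedra in $N_\QQ$ with a common pointed tail cone $\sigma$. It is
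\emph{proper} if $\DD(m)=\sum_Z\min\langle m,\Delta_Z\rangle\cdot Z$ is
$\QQ$-Cartier and semiample for $m\in\sigma^\vee$, and big for $m$ in the
interior of $\sigma^\vee$. By \cite[Theorems~3.1 and~3.4]{AH06}, the algebras
$$A=A[Y,\DD]=\bigoplus_{m\in\sigma^\vee\cap M}H^0\bigl(Y,\OO_Y(\DD(m))\bigr)\chi^m$$
with $\DD$ proper are exactly the normal finitely generated graded subalgebras
of $K[M]$ with fraction field $K(M)$. We put $X[Y,\DD]=\spec A$. Another choice
of the $\chi^m$ shifts $\DD$ by a principal polyhedral divisor.

For a valuation $\xi$ of $K$ we let
$$\DD_\xi=\{v\in N_\QQ\mid [\xi,v]\geq 0\text{ on }A\}.$$
If $\xi$ has no center on $Y$, then it is negative on some element of degree
zero of $A$, and $\DD_\xi$ is empty. Otherwise, by semiampleness, $\DD_\xi$ is the
polyhedron whose support function sends $m\in\sigma^\vee$ to the value of $\xi$
on a local equation of $\DD(m)$. In particular $\DD_0=\sigma$ and
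$\DD_{\ord_Z}=\Delta_Z$.

Identities between polyhedral divisors are understood to hold at every $\xi$,
and hence on every model of $K$. Intersections, translations and linear maps are
applied at each $\xi$ separately. If $\pi$ is the rational map given by an
embedding $K_0\subseteq K$, then $(\pi^*\EE)_\xi=\EE_{\xi|K_0}$. If
$m\mapsto\psi^m\in K^*$ is a homomorphism defined on a sublattice of finite index
in $M$, then $(\divi\psi)_\xi\in N_\QQ$ is the linear form $m\mapsto\xi(\psi^m)$.

The valuations of the $\TT$-stable prime divisors of $X[Y,\DD]$ are called
\emph{extremal}. We consider them, and the other lists of valuations below, up
to positive factors. They satisfy
\begin{equation}\label{eq:ext}
A=\{f\in K[M]\mid \nu(f)\geq0\text{ for all extremal }\nu\}.
\end{equation}
By \cite[Proposition~3.13]{PS11} they are the $[0,\rho]$, where $\rho$ is a ray
of $\sigma$ such that $\DD(m)$ is big for $m$ in the relative interior of
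$\sigma^\vee\cap\rho^\bot$, and the $[\ord_Z,v]$, where $v$ is a vertex of
$\Delta_Z$ such that $\DD(m)|_Z$ is big for $m$ in the interior of
$(\Delta_Z-v)^\vee$. If $Y$ is affine, all rays and vertices qualify. If $Y$ is a
projective curve, all vertices qualify, and a ray does if and only if it misses
$\deg\DD=\sum_Z\Delta_Z$.

\begin{lemma}\label{lm:krull}
Let $\cV$ be a family of $\TT$-invariant valuations such that every non-zero
element of $K(M)$ has value zero for almost all of them. Let
$B=\{f\in K[M]\mid \nu(f)\geq0\ \forall\nu\in\cV\}$. If $\nu_0\neq0$ is
$\TT$-invariant and $\OO_{\nu_0}$ is a localization of $B$, then $\nu_0\in\cV$.
\end{lemma}

\begin{proof}
The ring $B$ is the Krull ring defined by $\cV$ and by the prime divisors of
$\spec K[M]$. A defining family of a Krull ring contains the localizations at all
primes of height one \cite[Theorem~12.3]{Mat86}. The valuations of the prime
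divisors of $\spec K[M]$ vanish on all non-zero homogeneous elements, and $\nu_0$
does not.
\end{proof}

\subsection{Derivations and valuations}

For $\nu\neq0$, a derivation $\partial$ satisfies $\nu(\partial f)\geq\nu(f)$ for
all $f$ if and only if it preserves both $\OO_\nu$ and its maximal ideal.

\begin{lemma}\label{lm:pole}
Assume that $\partial$ preserves $\OO_\nu$ but not its maximal ideal. Then every
element killed by a power of $\partial$ belongs to $\OO_\nu$.
\end{lemma}

\begin{proof}
The derivative of a uniformizer is a unit. Hence $\partial$ raises the order of
any pole by exactly one.
\end{proof}

\begin{lemma}\label{lm:lift}
Let $\theta$ be a derivation and $\xi$ a valuation of a field $K_0$, and let
$c\in\QQ$. If $\xi(\theta f)\geq\xi(f)+c$ holds on $K_0$, then it holds for any
extensions of $\theta$ and $\xi$ to a finite extension of $K_0$.
\end{lemma}

\begin{proof}
This is clear for $\xi=0$. Otherwise, as $\theta$ is continuous, we may pass to
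the completions. They have the form $\kappa((y))\subseteq\kappa'((y'))$, with
$\kappa'/\kappa$ finite and $y'^r/y\in\kappa'$. Let $\alpha\in\kappa'^*$ have
minimal polynomial $P$ over $\kappa$. Then
$\theta\alpha=-P^\theta(\alpha)/P'(\alpha)$, where $P^\theta$ is obtained by
applying $\theta$ to the coefficients. So the inequality holds for $\alpha$. It
is inherited by products and roots, hence it holds for all $\alpha y'^j$. Let
$(\alpha_i)$ be a basis of $\kappa'/\kappa$. Every element is a sum
$\sum f_{ij}\alpha_iy'^j$ with $f_{ij}\in\kappa((y))$ and $0\leq j<r$, and its
value is the least value of a term. The lemma follows.
\end{proof}

\subsection{Compatible $\SL$-actions}

As in \cite[Corollary~2.3]{AL12}, we assume that $\TT$ contains the image of the
diagonal torus of $\SL$. This loses no generality: $\TT$ centralizes a maximal
torus of $\SL$, and may be enlarged by it. A compatible action then has a root
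$e\in M$ and a coroot $p\in N$ with $p(e)=2$. It is determined by derivations
$\partial_\pm$ of $\KK(X)$ of degrees $\pm e$ such that
$\delta=[\partial_+,\partial_-]$ is multiplication by $p(m)$ in degree $m$. If
$X$ is affine, such derivations come from an action if and only if they restrict
to locally nilpotent derivations of $\KK[X]$ \cite[Proposition~2.1]{AL12}. We let
$U\subseteq\SL$ be the unipotent subgroup corresponding to $\partial_+$, and we
put
$$s(m)=m-p(m)e,\qquad s(v)=v-v(e)p.$$

The action is \emph{special} if a general point is fixed by a conjugate of $U$.
For affine $X$, the isotypic decomposition of $\KK[X]$ is then a grading. The
torus $S$ of this grading commutes with $\TT$, and the action is of fiber type
for $\TT\cdot S$ \cite[Corollary~3.4 and Proposition~3.7]{AL12}. So special
actions are covered by \cite[Theorem~2.12]{AL12} in every complexity, and it
remains to classify the non-special ones. These include all actions of
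horizontal type that are not compatible with a bigger torus.

\subsection{Extremal weight vectors}

\begin{proposition}\label{pr:finite}
Let $G$ be a connected reductive group with Weyl group $W$, and let $U$ be a
maximal unipotent subgroup normalized by the maximal torus. Let $A$ be a
commutative rational $G$-algebra such that $A^U$ is finitely generated. Then $A$
is a finite module over the subalgebra generated by the $w(A^U)$, $w\in W$. In
particular, if $A$ is a domain, a valuation is non-negative on $A$ if and only if
it is non-negative on every $w(A^U)$.
\end{proposition}

\begin{proof}
Filter $A$ by the value of the sum of the positive coroots on the highest weights
of the isotypic components. By \cite{Pop86}, $\operatorname{gr}A$ is a
$G$-algebra with $(\operatorname{gr}A)^U=A^U$, and its isotypic decomposition is
a grading. Let $f_1,\dots,f_r$ be weight vectors generating $A^U$, and let
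$V_i\simeq V(\lambda_i)$ be the simple submodule of $\operatorname{gr}A$
generated by $f_i$. The subalgebra generated by the $V_i$ is $G$-stable and
contains all $U$-invariants, so it is $\operatorname{gr}A$.

The map $\operatorname{Sym}V_i\to\operatorname{gr}A$ factors through
$\bigoplus_nV(n\lambda_i)$, the homogeneous coordinate ring of the closed orbit
$G/P_i$ in the space of lines of $V_i^*$. The linear forms $wf_i$ have no common
zero on $G/P_i$, because the $W$-translates of the big cell cover it. So this
ring is finite over $\KK[wf_i\mid w\in W]$. Therefore $\operatorname{gr}A$ is
finite over the subalgebra generated by all the $wf_i$. By induction on the
filtration degree, the same holds for $A$.
\end{proof}

\section{Compatible $\SL$-actions on function fields}\label{sec:bir}

In this section we construct three families of $\mathfrak{sl}_2$-triples and
show that every non-special compatible action belongs to one of them. We fix
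$e\in M$ and $p\in N$ with $p(e)=2$.

\subsection{Standard data}\label{sec:data}

\begin{definition}\label{def:data}
Let $L$ be a finitely generated field over $\KK$, with algebraic closure $\bL$. A
\emph{standard datum} over $L$ is one of the following.
\begin{enumerate}[(I)]
\item Vectors $\rho_1,\rho_2\in N$ with $\rho_1(e)=\rho_2(e)=1$ and
$\rho_1+\rho_2=p$, an element $\varphi\in L^*$, and a square root
$\sqrt\varphi\in\bL$, which must lie in $L$ if $\rho_1\neq\rho_2$.
\item A datum of type I with $\rho_1=\rho_2$, together with a vector $u\in N$
such that $u(e)=1$.
\item A smooth conic $\Gamma$ over $L$, a rational vector field $\theta\neq0$ on
$\Gamma$, and a divisor $\fv=\sum v_z\cdot z$ on $\Gamma$ with coefficients in
$N_\QQ$. Let $\mu_z$ be the least positive integer with $\mu_zv_z\in N$. We
require that
\begin{equation}\label{eq:III}
\fv(e)=\divi\theta-\sum_z\Bigl(1-\frac1{\mu_z}\Bigr)z,\qquad \deg\fv\in\QQ p,
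\end{equation}
and that the numbers $\mu_z>1$, listed once for each $\bL$-point, form one of
the tuples
\begin{equation}\label{eq:plat}
\emptyset,\quad(n,n),\quad(2,2,n),\quad(2,3,3),\quad(2,3,4),\quad(2,3,5).
\end{equation}
\end{enumerate}
We put $K_0=L$ in types I and II, and $K_0=L(\Gamma)$ in type III. We put
$M_0=M$ in types I and III, and $M_0=\{m\in M\mid u(m)\in2\ZZ\}$ in type II.
Finally, we put $F=K_0(M_0)$.
\end{definition}

For $m\in M$ let $m'=m-\frac12p(m)e$, and let $M'$ be the lattice of all $m'$.
Consider the algebra
$$\cB=\bigoplus_{m'\in M'}\bL[a,b,c,d]/(ad-bc-1)\cdot\zeta^{m'},\qquad
\partial_+=a\frac\partial{\partial c}+b\frac\partial{\partial d},\qquad
\partial_-=c\frac\partial{\partial a}+d\frac\partial{\partial b}.$$
We grade it so that $a,b$ have degree $e/2$, $c,d$ have degree $-e/2$, and
$\zeta^{m'}$ has degree $m'$. It is the algebra of functions on the product of
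$\SL$ and a torus, and the grading and $\partial_\pm$ come from left
translations. The functions $\tau=b/a$ and $\tau'=d/c$ make $\spec\cB$ a
principal bundle, under the grading torus, over the affine surface
$Q=(\PP^1\times\PP^1)\setminus\text{diagonal}$.

We now embed $F$ into $\fract\cB$. In types I and II we choose a homomorphism
$g:M\to\bL^*$ with $g^e=2\sqrt\varphi$ and put
\begin{equation}\label{eq:chi1}
\chi^m=g^m\,b^{\rho_1(m)}a^{\rho_2(m)}\zeta^{m'}.
\end{equation}

In type III, the tuples \eqref{eq:plat} are the ramification data of the
quotients of $\PP^1$ by the finite subgroups $H\subseteq\PGL(\bL)$ \cite{Kle84}.
So there is a Galois covering $\PP^1\to\PP^1/H=\Gamma_{\bL}$ with ramification
index $\mu_z$ over $z$. We identify its function field with $\bL(\tau)$. This
field is unique inside an algebraic closure of $K_0$. Indeed, by Abhyankar's
lemma the compositum of two such fields is unramified over both, and $\PP^1$ is
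simply connected. Hence $\bL(\tau)$ is Galois over $K_0$. The Galois group $\cG$
commutes with the extension of $\theta$, and sends $\tau$ to M\"obius transforms
of $\tau$.

The pull-back $\tilde\fv$ of $\fv$ to $\PP^1$ has coefficients in $N$. By
\eqref{eq:III} and the ramification formula, $\tilde\fv(e)$ is the divisor of
$\theta$ on $\PP^1$, which is $2[\infty]+\divi(\theta\tau)$. Since
$\deg\tilde\fv\in\QQ p$, we get $\deg\tilde\fv=p$. So we can choose a
homomorphism $g:M\to\bL(\tau)^*$ with
$\divi g^m=\tilde\fv(m)-p(m)[\infty]$. As $\bL^*$ is divisible, we can rescale
it so that $g^e=\theta\tau$. We put
\begin{equation}\label{eq:chi3}
\chi^m=g^m(\tau)\,a^{p(m)}\zeta^{m'}.
\end{equation}
The divisor of $\chi^m$ on $\spec\cB$ is then the pull-back of $\fv(m)$.

In all types $\chi^m$ has degree $m$ and $\partial_+F=0$. The element
$$x=\frac{\partial_-\chi^{2e}}{4\chi^{2e}}$$
has degree $-e$ and satisfies $\partial_+x=1$, so it is transcendental over $F$.
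We let $\cK=F(x)$. The next lemma is proved in the appendix.

\begin{lemma}\label{lm:form}
The field $\cK$ is stable under $\partial_\pm$. For $f\in K_0$ and $m\in M_0$ we
have
\begin{equation}\label{eq:triple}
\begin{gathered}
\partial_+=\frac{\partial}{\partial x},\qquad \partial_-x=-x^2+q\chi^{-2e},\\
\partial_-(f\chi^m)=p(m)\,xf\chi^m+\bigl(\theta f+\eta(m)f\bigr)\chi^{m-e},
\end{gathered}
\end{equation}
with $q,\eta(m)\in K_0$. In types I and II,
$$\theta=0,\qquad \eta(m)=\bigl(\rho_1(m)-\rho_2(m)\bigr)\sqrt\varphi,\qquad
q=-\varphi.$$
In type III, $\eta(m)=\theta h/(nh)$, where $n>0$ and $h\in K_0^*$ satisfy
$\divi h=\fv(nm')$, and
$$q=\theta\beta-\beta^2,\qquad\text{where}\quad
\beta=\frac{\theta^2\tau}{2\,\theta\tau}.$$
The derivations \eqref{eq:triple} depend only on the datum.
\end{lemma}

The elements of degree zero of $\cK$ form the field $K=K_0(t)$, and $\cK=K(M)$
with characters $\bar\chi^m$, where
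\begin{align*}
t&=x\chi^e,&\bar\chi^m&=\chi^m&&\text{in types I and III},\\
t&=x^2\chi^{2e},&\bar\chi^m&=x^{u(m)}\chi^{m+u(m)e}&&\text{in type II}.
\end{align*}
Polyhedral divisors on models of $K$, and valuations $[\xi,v]$ of $\cK$, always
refer to the $\bar\chi^m$. We put $\fu=\frac u2\cdot\divi t$ in type II and
$\fu=0$ otherwise. Then in all types
\begin{equation}\label{eq:restr}
x=t\bar\chi^{-e}\qquad\text{and}\qquad
[\xi,v]\big|_F=[\xi|_{K_0},\,v-\fu_\xi].
\end{equation}

\subsection{The general orbit}

In type III we have $t=\beta+\theta\tau/(\tau'-\tau)$, see the appendix. This
expression does not change if the same M\"obius transformation over $\bL$ is
applied to $\tau$ and $\tau'$, as one checks for affine maps and for the
inversion. So the diagonal action of $\cG$ on $Q$ fixes $t$, and
$K=\bL(Q)^\cG$. The quotient $Q/\cG$ is a normal affine surface over $L$, a form
of $Q/H$, and $\tau$ induces a morphism $\pi:Q/\cG\to\Gamma$.

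To a standard datum we attach an affine model $Y^\circ$ of $K$ over $L$, a
polyhedral divisor $\DD^\circ=\sum\Delta^\circ_Z\cdot Z$ on $Y^\circ$ with tail
cone $\{0\}$, a set of valuations of $F$ called \emph{colors}, and a function
$\ell$ on the valuations of $K_0$.
\begin{center}
\renewcommand{\arraystretch}{1.4}\small
\begin{tabular}{|c|c|c|c|c|}
\hline
Type & $Y^\circ$ & $\DD^\circ$ & colors & $\ell(\xi)$\\
\hline\hline
I & $\spec L[t]$ &
$\conv(0,\rho_1)[\sqrt\varphi]+\conv(0,\rho_2)[-\sqrt\varphi]$ &
$[0,\rho_1]$, $[0,\rho_2]$ & $\xi(\varphi)/2$\\
\hline
II & $\spec L[t]$ & $\frac u2[0]+\conv(0,\rho_1)[\varphi]$ & $[0,\rho_1]$ &
$\xi(\varphi)/2$\\
\hline
III & $Q/\cG$ & $\pi^*\fv$ & $[\ord_z,v_z]$, $z\in\Gamma$ &
$\inf_{f}\xi(\theta f/f)$\\
\hline
\end{tabular}
\end{center}
\smallskip
If $\sqrt\varphi\notin L$, the two points in the first row form one closed point,
with coefficient $\conv(0,\rho_1)$. We let $\cT$ be the set of valuations
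$[\ord_Z,v]$, where $Z$ is any prime divisor of $Y^\circ$ and $v$ is a vertex of
$\Delta^\circ_Z$.

Let $\cA=\cK\cap\cB$. It is integrally closed in $\cK$, and $\partial_\pm$ are
locally nilpotent on it. Being stable under the grading torus, it is a graded
subalgebra of $K[M]$.

\begin{lemma}\label{lm:orbit}\
\begin{enumerate}[$(i)$]
\item Every homogeneous element of $\cK$ that is killed by a power of
$\partial_+$ and by a power of $\partial_-$ belongs to $\cA$.
\item $\cA=\{f\in K[M]\mid\nu(f)\geq0\ \forall\nu\in\cT\}$, and $\partial_\pm$
preserve $\OO_\nu$ for $\nu\in\cT$.
\item $\cA\cap F=\{f\in K_0[M_0]\mid\nu(f)\geq0\text{ for all colors }\nu\}$.
\item $\fract\cA=\cK$.
\end{enumerate}
\end{lemma}

\begin{proof}
A homogeneous element can have poles only along the preimages
$P\subseteq\spec\cB$ of irreducible curves in $Q$. No such $P$ is tangent to both
$\partial_+$ and $\partial_-$, since it is stable under the torus but not under
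$\SL$. So $(i)$ follows from Lemma~\ref{lm:pole}.

For $(ii)$ it suffices to show that $\cT$ is the set of non-trivial restrictions
of the $\ord_P$ to $\cK$. In type III this holds because $\divi\chi^m$ is the
pull-back of $\fv(m)$, and the curves of $Q$ lie exactly over the prime divisors
of $Y^\circ$. In type I we have
$$t=\sqrt\varphi\,(ad+bc),\qquad t-\sqrt\varphi=2\sqrt\varphi\,bc,\qquad
t+\sqrt\varphi=2\sqrt\varphi\,ad.$$
By \eqref{eq:chi1}, the divisors $b=0$ and $c=0$ give the vertices $\rho_1$ and
$0$ at $\sqrt\varphi$, and the divisors $a=0$ and $d=0$ give $\rho_2$ and $0$ at
$-\sqrt\varphi$. In type II we have $t=\varphi\,(ad+bc)^2$ and
$t-\varphi=4\varphi\,abcd$, and $\bar\chi^m$ is a unit times
$(ad+bc)^{u(m)}(ab)^{\rho_1(m)}$. So $ad+bc=0$ gives $u/2$ at $0$, and the
components of $abcd=0$ give $\rho_1$ and $0$ at $\varphi$. In both types the
$\bar\chi^m$ are units along all other $P$, and $t:Q\to\AF^1$ is a surjective
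morphism. So the remaining $P$ give the trivial valuation and the vertex $0$ at
all other closed points of $Y^\circ$.

Assertion $(iii)$ follows from \eqref{eq:chi1} and from the description of the
divisor of \eqref{eq:chi3}. It implies $\fract(\cA\cap F)=F$, because
$\rho_i(e)>0$ in types I and II and $\deg\fv(e)>0$ in type III. Since
$\fract\cA$ is stable under $\partial_-$, it also contains $x$.
\end{proof}

The automorphism $w:(a,b,c,d)\mapsto(c,d,-a,-b)$ of $\cB$ equals
$\exp(-\partial_+)\exp(\partial_-)\exp(-\partial_+)$. Hence it preserves $\cA$,
$\cK$ and $K$. We let $\pi$ and $\pi'$ be the rational maps given by the inclusion
$K_0\subseteq K$ and by $w:K_0\to K$. They coincide in types I and II. In type
III they are induced by the two projections of $Q$. For $m\in M_0$ we put
$\psi^m=\chi^m/w(\chi^{s(m)})\in K^*$. By \eqref{eq:chi1}, \eqref{eq:chi3} and
the identity $\tau'-\tau=1/(ac)$,
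$$\psi^m=\begin{cases}
(t-\sqrt\varphi)^{\rho_1(m)}(t+\sqrt\varphi)^{\rho_2(m)}&\text{in type I},\\
(t-\varphi)^{\rho_1(m)}&\text{in type II},\\
g^m(\tau)\,g^{-s(m)}(\tau')\,(\tau'-\tau)^{-p(m)}&\text{in type III}.
\end{cases}$$

\subsection{Invariant valuations}

\begin{definition}
A valuation $[\xi,v]$ of $\cK$ is \emph{balanced} if
$\xi(\sum f_it^i)=\min_i\xi(f_it^i)$ for all $f_i\in K_0$, and
$$v(e)=\xi(t)\leq[M:M_0]\cdot\ell(\xi|_{K_0}).$$
\end{definition}

For instance, $[0,\rho]$ is balanced if and only if $\rho(e)=0$. By
\eqref{eq:restr}, the equality $v(e)=\xi(t)$ says that $x$ has value zero, and
then $(v-\fu_\xi)(e)=v(e)/[M:M_0]$. Hence the balanced valuations are exactly
those of the form
\begin{equation}\label{eq:gauss}
\nu\Bigl(\sum f_ix^i\Bigr)=\min_i\,[\xi_0,v_0](f_i)\quad(f_i\in F),
\qquad\text{with}\quad v_0(e)\leq\ell(\xi_0).
\end{equation}

\begin{lemma}\label{lm:bal}
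A $\TT$-invariant valuation $\nu$ of $\cK$ is balanced if and only if
$\nu(\partial_\pm f)\geq\nu(f)$ for all $f\in\cK$.
\end{lemma}

\begin{proof}
Let $\nu|_F=[\xi_0,v_0]$, and assume the inequalities. The definition of $x$
gives $\nu(x)\geq0$, and $\partial_+x=1$ gives $\nu(x)\leq0$. If
$f=\sum_{i\leq n}f_ix^i$, then $\nu(f_n)=\nu(\partial_+^nf)\geq\nu(f)$.
Subtracting $f_nx^n$ and using induction, we get $\nu(f)=\min_i\nu(f_i)$. In types
I and II we have $\nu(\varphi\chi^{-2e})=\nu(\partial_-x+x^2)\geq0$. In type III
we have $\nu(\theta f\cdot\chi^{-e})\geq\nu(f)$ for $f\in K_0$. In both cases
this means that $v_0(e)\leq\ell(\xi_0)$.

Conversely, let $\nu$ be as in \eqref{eq:gauss}. We claim that
$$\xi_0(\theta f/f)\geq v_0(e),\qquad\xi_0(\eta(m))\geq v_0(e),\qquad
\xi_0(q)\geq2v_0(e).$$
All of this is immediate from Lemma~\ref{lm:form}, except for the last inequality
in type III. There we extend $\xi_0$ to $K_0(\tau)$. Lemma~\ref{lm:lift} gives
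first $\xi_0(\beta)\geq v_0(e)$ and then $\xi_0(\theta\beta)\geq2v_0(e)$, which
proves the claim. Now \eqref{eq:triple} shows that $\partial_\pm$ do not decrease
the value of any monomial $f\chi^mx^i$. The value of an element of $K_0[M_0][x]$
is the least value of its monomials, so the inequalities hold on this ring. They
pass to quotients by taking logarithmic derivatives.
\end{proof}

\subsection{The birational classification}

\begin{theorem}\label{th:bir}
Let $X$ be a $\TT$-variety, not necessarily affine, with a compatible
$\SL$-action. The action is non-special if and only if there are a standard datum
and a $\TT$-equivariant isomorphism $\KK(X)\simeq\cK$ under which $\partial_\pm$
are given by \eqref{eq:triple}.
\end{theorem}

\begin{proof}
Assume \eqref{eq:triple}, and let
$\lambda_+\partial_++\lambda_0\delta+\lambda_-\partial_-=0$ be a non-trivial
relation over $\cK$. Evaluating it on $\chi^{2e}$ and on $x$ gives
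$\lambda_0=-\lambda_-x$ and $\lambda_+=-\lambda_-(x^2+q\chi^{-2e})$. So
$\lambda_-\neq0$, and evaluating on $K_0$ excludes type III. In types I and II we
get $\lambda_0^2+\lambda_+\lambda_-=\lambda_-^2\varphi\chi^{-2e}\neq0$. Thus the
stabilizer of the generic point in $\mathfrak{sl}_2$ is zero or is spanned by a
semisimple element, and the action is non-special.

Conversely, let the action be non-special. Let $G\subseteq\Aut(X)$ be the
reductive group generated by $\SL$ and $\TT$, and let $L=\KK(X)^G$. By
Rosenlicht's theorem, $\KK(X)=L(\Omega)$ for a $G$-variety $\Omega$ over $L$ with
$\Omega_{\bL}\simeq G_{\bL}/H$. The group $G$ is a quotient of
$\SL\times(\ker e)^\circ$, and $\bL[G]$ is the part of $\cB$ with degrees in
$M$. Thus
$$\bL\otimes_L\KK(X)=\bL(G)^H\subseteq\fract\cB.$$
Here $H$ acts by right translations, which apply one linear substitution to both
$(a,b)$ and $(c,d)$ and rescale the $\zeta^{m'}$.

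The center of $G$ lies in $\TT$, which acts effectively on $\Omega$. So $H$ meets
the center trivially and embeds into $\PGL(\bL)$. Since the action is
non-special, $H$ contains no unipotent element other than $1$. Hence $H^\circ$ is
a torus of dimension at most one. Let $F_m$ be the $L$-space of elements of
degree $m$ of $\KK(X)$ killed by $\partial_+$. Then
\begin{equation}\label{eq:Fm}
\bL\otimes_LF_m=\bigl(\bL(\tau)\,a^{p(m)}\zeta^{m'}\bigr)^H.
\end{equation}

\smallskip\noindent\textbf{Case 1: $\dim H=1$.} After conjugation,
$H^\circ\subseteq\TT$, and $e$ maps $H^\circ$ isomorphically onto the
multiplicative group. So $H^\circ$ is the image of a one-parameter subgroup
$\rho_1\in N$ with $\rho_1(e)=1$. Put $\rho_2=p-\rho_1$. Under right translations
by $\TT$, the functions $a^{p(m)}\zeta^{m'}$ and $\tau$ have weights $m$ and
$-e$, up to a common sign. So the $H^\circ$-invariants in
$\bL(\tau)a^{p(m)}\zeta^{m'}$ form the line spanned by
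$b^{\rho_1(m)}a^{\rho_2(m)}\zeta^{m'}$.

If $H$ is connected, put $M_0=M$. Otherwise $H$ is isomorphic to the normalizer
of a maximal torus of $\PGL$. Its second component acts on $N$ by $s$ and inverts
$H^\circ$. So $s(\rho_1)=-\rho_1$, that is, $\rho_1=\rho_2$. This component acts
on the lines above by a character $m\mapsto(-1)^{u(m)}$ with $u\in N$. It sends
$ab$ to $-ab$, so $u(e)$ is odd. Adding a multiple of $2\rho_1$ to $u$, we get
$u(e)=1$. Let $M_0$ be the kernel of this character.

In both situations $\dim_LF_m=1$ for $m\in M_0$, and $F_m=0$ otherwise. Choose
non-zero $\chi^m\in F_m$ multiplicatively in $m\in M_0$. They have the form
\eqref{eq:chi1} for some homomorphism $g:M\to\bL^*$, and we put
$\sqrt\varphi=g^e/2$. The computation in the appendix is valid for any
$\varphi\in\bL^*$ and gives \eqref{eq:triple}. Since $x\in\KK(X)$, the formula for
$\partial_-x$ shows that $\varphi\in\KK(X)\cap\bL=L$. If $\rho_1\neq\rho_2$, then
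$e\in M_0$, and the formula for $\partial_-\chi^m$ shows that
$\sqrt\varphi\in L$. So we have a datum of type I or II.

\smallskip\noindent\textbf{Case 2: $H$ is finite.} By \eqref{eq:Fm}, the field
$K_0=F_0$ is the function field of a conic $\Gamma$ with
$\Gamma_{\bL}=\PP^1/H$. By Hilbert's Theorem 90, all $F_m$ are non-zero. Choose
non-zero $\chi^m\in F_m$ multiplicatively, and write them as in \eqref{eq:chi3}.
The derivation $\theta=\chi^e\partial_-$ preserves $K_0$, since
$\partial_+\partial_-f=\delta f=0$ for $f\in K_0$. From $\partial_-\tau=a^{-2}$ we
get $\theta\tau=g^e$.

The fibers of $\tau:G\to\PP^1$ are the cosets of a Borel subgroup. So the induced
morphism $\Omega\to\Gamma$ is surjective with irreducible fibers. The divisor of
$\chi^m$ on $\Omega$ is supported on fibers, hence it is the pull-back of a
$\QQ$-divisor $\fv(m)$, linear in $m$. Pulling back further to $G$, we find that
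$\tilde\fv(m)=p(m)[\infty]+\divi g^m$. Thus $\deg\tilde\fv=p$, and $\tilde\fv(e)$
is the divisor of $\theta$ on $\PP^1$. This is \eqref{eq:III} with $\mu_z$
replaced by the ramification index $r_z$ of $\PP^1\to\PP^1/H$. Now $r_zv_z\in N$
and $v_z(e)\equiv1/r_z$ modulo $\ZZ$, so $\mu_z=r_z$. Hence \eqref{eq:plat} holds
and we have a datum of type III.

\smallskip
In both cases the $F_m$ generate the field $F$, embedded as in
Section~\ref{sec:data}. Since $H$ is reductive, $\Omega$ is affine and
$\KK(X)=\fract L[\Omega]$. The derivation $\partial_+$ is locally nilpotent on
$L[\Omega]$ and $\partial_+x=1$. So every homogeneous element of $L[\Omega]$ is a
polynomial in $x$ with coefficients in the $F_m$, and $\KK(X)=F(x)$.
\end{proof}

\begin{remark}\label{rk:unique}
The action determines $F=\ker\partial_+$, and hence $K_0$, $M_0$, $L$ and the
type. Once the $\chi^m\in F$ are chosen, it also determines $x$, $\theta$, $\eta$
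and $q$ by \eqref{eq:triple}, and $\fv$ by Lemma~\ref{lm:orbit} $(i)$ and
$(iii)$. So it determines the datum, up to replacing
$(\rho_1,\rho_2,\sqrt\varphi)$ by $(\rho_2,\rho_1,-\sqrt\varphi)$ and changing $u$
modulo $2N$. Another choice $h^m\chi^m$, with $h:M_0\to K_0^*$, replaces
$\varphi$, $\theta$, $\fv$ by $h^{2e}\varphi$, $h^e\theta$, $\fv+\divi h$.

Every standard datum occurs on some affine $\TT$-variety. Indeed, take finitely
many homogeneous elements of $\cA$ that generate $\cK$, and normalize the
$\SL$-stable algebra they generate.
\end{remark}

\section{Compatible $\SL$-actions on normal affine $\TT$-varieties}
\label{sec:main}

In this section we determine the polyhedral divisors for which the derivations
\eqref{eq:triple} define an action.

\begin{definition}\label{def:coh}
Fix a standard datum. Let $\EE$ be a proper polyhedral divisor, for the lattice
$M_0$, on a model $C$ of $K_0$. We call $\EE$ \emph{coherent} if
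\begin{enumerate}[(1)]
\item $v\in\EE_\xi$ for every color $[\xi,v]$, and
\item $v(e)\leq\ell(\xi)$ for every extremal valuation $[\xi,v]$ of $\EE$ that is
not a color.
\end{enumerate}
\end{definition}

These conditions depend only on the algebra $A[C,\EE]\subseteq K_0[M_0]$. We can
now state the classification.

\begin{theorem}\label{th:main}
Let $X=X[Y,\DD]$ be a normal affine $\TT$-variety of arbitrary complexity. After a
shift of $\DD$ by a principal polyhedral divisor, every non-special compatible
$\SL$-action on $X$ is given by the derivations \eqref{eq:triple} of a standard
datum with $K=\KK(Y)$. This applies in particular to every action of horizontal
type that is not compatible with a bigger torus.

For any standard datum with $K=\KK(Y)$, the following are equivalent.
\begin{enumerate}[$(a)$]
\item The derivations \eqref{eq:triple} define an $\SL$-action on $X$.
\item We have $\Delta^\circ_Z\subseteq\DD_{\ord_Z}$ for every prime divisor $Z$
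of $Y^\circ$, and every extremal valuation of $\DD$ is balanced or comes from a
vertex of $\DD^\circ$.
\item There is a coherent polyhedral divisor $\EE$ such that
\begin{equation}\label{eq:main}
\DD=\fu+\Bigl(\pi^*\EE\cap\bigl(s(\pi'^*\EE)+\divi\psi\bigr)\Bigr).
\end{equation}
\end{enumerate}
In this case the action is compatible, non-special and of horizontal type, and
$\KK[X]^U=A[C,\EE]$. Moreover, for every coherent $\EE$ the right-hand side of
\eqref{eq:main} is a proper polyhedral divisor on some model of $K$.
\end{theorem}

\begin{proof}
The first assertion is Theorem~\ref{th:bir}, the shift being the passage to the
characters $\bar\chi^m$. Fix a datum and put $A=A[Y,\DD]\subseteq\cK$.

\smallskip\noindent$(a)\Rightarrow(b)$. By Lemma~\ref{lm:orbit} $(i)$ we have
$A\subseteq\cA$. By Lemma~\ref{lm:orbit} $(ii)$, this inclusion is equivalent to
the first condition in $(b)$. Let $\nu$ be extremal and not balanced. The ring
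$\OO_\nu$ is a localization of $A$, so $\partial_\pm$ preserve it. By
Lemma~\ref{lm:bal}, one of them does not preserve its maximal ideal. So
$A\subseteq\cA\subseteq\OO_\nu$ by Lemma~\ref{lm:pole}. Hence $\OO_\nu$ is a
localization of $\cA$, and $\nu\in\cT$ by Lemma~\ref{lm:krull}.

\smallskip\noindent$(b)\Rightarrow(a)$. The first condition gives
$A\subseteq\cA$. Together with the second one and \eqref{eq:ext}, it yields
\begin{equation}\label{eq:A}
A=\{f\in\cA\mid\nu(f)\geq0\text{ for all balanced extremal }\nu\}.
\end{equation}
By Lemma~\ref{lm:bal} the derivations $\partial_\pm$ preserve $A$, and they are
locally nilpotent on $\cA$.

\smallskip\noindent$(a)\Rightarrow(c)$. The algebra $R=A^U=A\cap F$ is normal and
finitely generated \cite{Gro97}. Its fraction field is $F$, since $U$ is
unipotent. So $R=A[C,\EE]$ for a proper polyhedral divisor $\EE$. By \eqref{eq:A}
and Lemma~\ref{lm:orbit} $(iii)$, $R$ is cut out in $K_0[M_0]$ by the colors and
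by the restrictions of the balanced extremal valuations of $\DD$. This gives
Definition~\ref{def:coh} (1). By Lemma~\ref{lm:krull}, every extremal valuation
of $\EE$ is in this family, so (2) follows from \eqref{eq:gauss}.

Let now $\nu=[\xi,v]$ be any $\TT$-invariant valuation of $\cK$, and put
$v_0=v-\fu_\xi$. By Proposition~\ref{pr:finite}, $v\in\DD_\xi$ if and only if
$\nu$ is non-negative on $R$ and on $w(R)$. By \eqref{eq:restr}, the first
condition means that $v_0\in(\pi^*\EE)_\xi$. For $f\in K_0$ and $m\in M_0$ we
have
$$\nu\bigl(w(f\chi^{s(m)})\bigr)=\xi(wf)+v_0(m)-\xi(\psi^m).$$
So the second condition means that
$s\bigl(v_0-(\divi\psi)_\xi\bigr)\in(\pi'^*\EE)_\xi$. This proves
\eqref{eq:main}.

\smallskip\noindent$(c)\Rightarrow(a)$. Let $\EE$ be any coherent polyhedral
divisor, and put $R=A[C,\EE]$. Each extremal valuation of $\EE$ that is not a
color extends by \eqref{eq:gauss} to a balanced valuation of $\cK$. Let $\cV$ be
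the set of these extensions, and let
$$A'=\{f\in\cA\mid\nu(f)\geq0\ \forall\nu\in\cV\}.$$
This is a graded algebra, integrally closed in $\cK$. It is stable under
$\partial_\pm$ by Lemma~\ref{lm:bal}, so it is a rational $\SL$-algebra. By
Lemma~\ref{lm:orbit} $(iii)$, the algebra $A'^U=A'\cap F$ is cut out in
$K_0[M_0]$ by the colors and by the extremal valuations of $\EE$. The colors are
non-negative on $R$, so $A'^U=R$ by \eqref{eq:ext}. By
Proposition~\ref{pr:finite}, $A'$ is finitely generated. Its fraction field
contains $F$ and is stable under $\partial_-$, so it equals $\cK$.

Thus $A'=A[Y',\DD']$ for a proper polyhedral divisor $\DD'$. By the previous
step, $\DD'$ is the right-hand side of \eqref{eq:main}. This proves the last
assertion of the theorem. If $(c)$ holds, then the same $\TT$-invariant
valuations are non-negative on $A$ and on $A'$. So $A=A'$ by \eqref{eq:ext},
which gives $(a)$ and $A^U=R$.

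\smallskip
Finally, the action is compatible because $\partial_\pm$ are homogeneous of
degrees $\pm e$. It is non-special by Theorem~\ref{th:bir}, and of horizontal
type because $\partial_+t\neq0$.
\end{proof}

\section{Consequences and examples}\label{sec:app}

\subsection{Types I and II}

In these types, coherence can be tested without knowing which rays and vertices
are extremal.

\begin{corollary}\label{cor:sph}
For a datum of type I or II, a proper polyhedral divisor
$\EE=\sum E_Z\cdot Z$ with tail cone $\omega$ is coherent if and only if the
following hold:
\begin{enumerate}[$(i)$]
\item $\rho_1,\rho_2\in\omega$, and $\rho(e)\leq0$ for every ray $\rho$ of
$\omega$ that is not spanned by $\rho_1$ or $\rho_2$;
\item $2v(e)\leq\ord_Z\varphi$ for every prime divisor $Z\subseteq C$ and every
vertex $v$ of $E_Z$.
\end{enumerate}
\end{corollary}

\begin{proof}
The conditions are clearly sufficient. Let $\EE$ be coherent, and let $A$ be the
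$\SL$-algebra with $A^U=R=A[C,\EE]$ given by Theorem~\ref{th:main}. Let
$C'\subseteq C$ be open and affine. Since $\KK[C']\subseteq L$, the group $\SL$
acts on $\KK[C']\cdot A$ and on its normalization $A'$. The functor
$V\mapsto V^U\simeq(V\otimes\KK[\AF^2])^{\SL}$ is exact and preserves finite
extensions of finitely generated $\SL$-algebras \cite{Gro97}. So $A'^U$ is finite
over $\KK[C']\cdot R$. Hence the same $\TT$-invariant valuations are non-negative
on $A'^U$ and on $A[C',\EE|_{C'}]$, and these algebras are equal. By
Theorem~\ref{th:main}, $\EE|_{C'}$ is coherent. All its rays and vertices are
extremal because $C'$ is affine, and $C'$ can be chosen to meet any given $Z$.
\end{proof}

\subsection{Complexity one and two}

The complexity of $X$ is $\operatorname{tr.deg}L+1$ in types I and II, and
$\operatorname{tr.deg}L+2$ in type III. In complexity one we thus have $L=\KK$,
and we may take $\varphi=1$. Condition $(b)$ of Theorem~\ref{th:main} then says
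the following: $Y$ is $\AF^1$ or $\PP^1$, $\Delta_z=\Delta_z^\circ+\sigma$ for
$z\in\AF^1$, the vertices of $\Delta_\infty$ satisfy $v(e)=-1$, and the extremal
rays of $\sigma$ lie in $e^\bot$. A principal shift replaces $\conv(0,\rho_2)$ by
$\conv(0,-\rho_2)$ and moves the vertices of $\Delta_\infty$ into $e^\bot$. We
obtain the two families of \cite[Theorem~2.18]{AL12}. In the notation used there,
$(v_0^-,v_1^+)$ is $(\rho_1,-\rho_2)$ in type I and $(u/2,-\rho_2)$ in type II.

In complexity two the answer is still combinatorial.

\begin{corollary}\label{cor:two}
The affine $\TT$-varieties of complexity two with a non-special compatible
$\SL$-action are exactly those given by \eqref{eq:main} in the following cases.
\begin{enumerate}[$(1)$]
\item The datum is of type I or II, and $\EE$ is a proper polyhedral divisor on a
smooth curve of any genus that satisfies the conditions of
Corollary~\ref{cor:sph}.
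\item The datum is of type III with $L=\KK$, and $\EE=\sum E_z\cdot z$ is a proper
polyhedral divisor on $\Gamma=\PP^1$ such that $v_z\in E_z$ for all $z$, every
vertex $v\neq v_z$ of $E_z$ satisfies $v(e)\leq v_z(e)-1/\mu_z$, and every ray
$\rho$ of the tail cone that misses $\deg\EE$ satisfies $\rho(e)\leq0$.
\end{enumerate}
\end{corollary}

\begin{proof}
In type III, Definition~\ref{def:coh} (1) forces $C=\Gamma$. Moreover
$\ell(0)=0$, and $\ell(\ord_z)=\ord_z\theta-1=v_z(e)-1/\mu_z$ by \eqref{eq:III}.
Now apply Theorem~\ref{th:main} and Corollary~\ref{cor:sph}.
\end{proof}

\begin{example}
Let $M$ have rank one in case (2), so that $X$ is an $\SL$-threefold with an open
orbit. Identify $N_\QQ$ with $\QQ$ by means of $e$. Then $\deg\fv=2/|H|$ and
$E_z=[v_z-c_z,\infty)$, where $c_z=0$ or $c_z\geq1/\mu_z$. Properness means that
$\sum c_z<2/|H|$. Since $\mu_z$ divides $|H|$, there are two possibilities. Either
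all $c_z$ vanish, $\KK[X]=\cA$ and $X$ is homogeneous. Or exactly one $c_z$ is
non-zero, $H$ is cyclic of order $\mu_z$, and $|H|c_z$ is an arbitrary rational
number in $[1,2)$. This is Popov's list \cite{Pop73}. Its derivation in
\cite[Section~4]{AL12} takes from \cite{Pop73} the existence of a second torus
action, which is not needed here.
\end{example}

\begin{example}
Let $X$ be the space of binary cubics, and let $\TT$ be generated by the diagonal
torus of $\SL$ and the scalars. The coordinates have degrees $m_0+e$, $m_0$,
$m_0-e$, $m_0-2e$. We write $v\in N_\QQ$ as $(v(e),v(m_0))$, so that $p=(2,1)$. It
is classical that
$$\KK[X]^U=\KK[f,h,j,D]/(j^2+4h^3-Df^2),$$
with generators of degrees $m_0+e$, $2m_0$, $3m_0$, $4m_0-2e$, where $D$ is the
discriminant. The general stabilizer is finite, so the datum is of type III. Take
$\chi^e=fh/j$, $\chi^{m_0}=j/h$, and the coordinate $z=-4h^3/j^2$ on $\Gamma$, so
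that $1-z=Df^2/j^2$. The divisors $h=0$, $f=0$ and $j=0$ give
$$\fv=\bigl(\tfrac13,-\tfrac13\bigr)[0]+\bigl(\tfrac12,0\bigr)[1]
+\bigl(-\tfrac12,\tfrac12\bigr)[\infty].$$
The multiplicities are $3,2,2$, and by \eqref{eq:III} the vector field $\theta$ is
a constant multiple of $z(1-z)\frac d{dz}$. The tail cone of $\EE$ is
$\omega=\cone((2,1),(-1,1))$. We have $E_z=v_z+\omega$ for $z\neq1$, and
$E_1=\conv(0,v_1)+\omega$. The vertex $0$ of $E_1$ comes from $D=0$ and attains
the bound in Corollary~\ref{cor:two}. At $\xi=0$, formula \eqref{eq:main} gives
$\sigma=\omega\cap s(\omega)=\cone((1,2),(-1,1))$, which is indeed dual to the
weight cone of $X$.
\end{example}

\begin{example}
Let $M=\ZZ$, $e=1$ and $p=2$. For any smooth conic $\Gamma$ over any $L$ and any
$\theta\neq0$, the divisor $\fv=\divi\theta$ defines a datum of type III. So by
Remark~\ref{rk:unique}, conics without rational points do occur.
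\end{example}

\subsection{Complete $\TT$-varieties}

Theorem~\ref{th:bir} does not require $X$ to be affine. Together with the
following statement, it classifies the non-special compatible actions on complete
$\TT$-varieties of any complexity.

\begin{corollary}
Fix a standard datum, and let $X$ be a complete $\TT$-variety with $\KK(X)=\cK$.
The derivations \eqref{eq:triple} define an $\SL$-action on $X$ if and only if the
valuation of every $\TT$-stable prime divisor of $X$ is balanced or comes from a
vertex of $\DD^\circ$.
\end{corollary}

\begin{proof}
Assume that the action exists. The valuation of a prime divisor stable under
$\TT$ and $\SL$ is balanced by Lemma~\ref{lm:bal}. By Remark~\ref{rk:unique}, $X$
has an invariant dense open subset in common with an affine variety that has the
same datum. A prime divisor that is not $\SL$-stable meets this subset, so
Theorem~\ref{th:main} $(b)$ applies to it.

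Conversely, by Lemmas~\ref{lm:orbit} $(ii)$ and~\ref{lm:bal}, the vector fields
$\partial_\pm$ have no pole along a $\TT$-stable prime divisor. They are
homogeneous and $X$ is normal, so they are regular on $X$. By \cite{MO67}, the
regular vector fields form the Lie algebra of the algebraic group
$\Aut^\circ(X)$. Since $\SL$ is semisimple and simply connected, the
$\mathfrak{sl}_2$-triple comes from a homomorphism $\SL\to\Aut^\circ(X)$.
\end{proof}

\section*{Appendix: The formulas for $\partial_-$}

We prove Lemma~\ref{lm:form}. The formula for $\partial_+$ holds because
$\partial_+F=0$ and $\partial_+x=1$. The computations below take place in
$\fract\cB$, where $\chi^m$ is defined for all $m\in M$.

\medskip\noindent\textbf{Types I and II.} Here $\chi^e=2\sqrt\varphi\,ab$, so
$2x=c/a+d/b$. Since $d/b-c/a=1/(ab)$, we get
$$\frac db=x+\sqrt\varphi\,\chi^{-e},\qquad\frac ca=x-\sqrt\varphi\,\chi^{-e}.$$
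Therefore
\begin{align*}
\frac{\partial_-\chi^m}{\chi^m}&=\rho_1(m)\frac db+\rho_2(m)\frac ca
=p(m)x+\bigl(\rho_1(m)-\rho_2(m)\bigr)\sqrt\varphi\,\chi^{-e},\\
\partial_-x&=-\frac12\Bigl(\frac{c^2}{a^2}+\frac{d^2}{b^2}\Bigr)
=-x^2-\varphi\chi^{-2e}.
\end{align*}
In type II we have $\eta=0$, so only characters from $M_0$ appear.

\medskip\noindent\textbf{Type III.} Here $\chi^e=\theta\tau\cdot a^2$ and
$\partial_-\tau=a^{-2}$, so $\partial_-=\chi^{-e}\theta$ on $\bL(\tau)$. Hence
$$x=\frac ca+\beta\chi^{-e},\qquad
t=\beta+\theta\tau\cdot ac=\beta+\frac{\theta\tau}{\tau'-\tau}.$$
Put $\eta(m)=\theta g^m/g^m-p(m)\beta$. This is linear in $m$, and $\eta(e)=0$. We
obtain
\begin{align*}
\frac{\partial_-\chi^m}{\chi^m}&=p(m)\frac ca+\frac{\theta g^m}{g^m}\chi^{-e}
=p(m)x+\eta(m)\chi^{-e},\\
\partial_-x&=-\bigl(x-\beta\chi^{-e}\bigr)^2+\theta\beta\cdot\chi^{-2e}
-2\beta x\chi^{-e}=-x^2+(\theta\beta-\beta^2)\chi^{-2e}.
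\end{align*}
Choose $n>0$ such that $nm'\in M$ and $\fv(nm')$ is integral. This divisor has
degree zero by \eqref{eq:III}, and $\Gamma$ has genus zero, so it equals
$\divi h$ for some $h\in K_0^*$. Then $g^{nm'}/h\in\bL^*$, and hence
$n\eta(m)=\eta(nm')=\theta h/h$.

Finally, $2q$ is the Schwarzian derivative of $\tau$ with respect to $\theta$. It
does not change when $\tau$ is replaced by a M\"obius transform over $\bL$. So
$q$ is independent of the choice of $\tau$ and is fixed by $\cG$, that is,
$q\in K_0$. \qed

\end{document}
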